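\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Uniqueness for the Zakharov-Kuznetsov equation]{A short proof of uniqueness from two times for the Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53, 35B60}
\keywords{Dispersive equations; Unique continuation; Logarithmic convexity}

\begin{document}

\begin{abstract}
Cossetti, Fanelli and Linares proved that two regular solutions of the Zakharov-Kuznetsov equation coincide if their difference lies in $L^2(e^{a\abs{x}^{3/2}}dx\,dy)$ at times $0$ and $1$, with $a$ large. We give an elementary proof, based on one convexity inequality for the weights $e^{sx}$. It applies to every $a>4/\sqrt3$, uses the decay only for $x>0$, and requires no weighted assumption on the individual solutions.
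\end{abstract}

\maketitle

\section{Introduction}

We consider real valued solutions of the Zakharov-Kuznetsov equation
\begin{equation}\label{ZK}
\partial_t u+\partial_x^3u+\partial_x\partial_y^2u+u\partial_xu=0,\qquad (x,y)\in\R^2,\quad t\in[0,1].
\end{equation}
This two-dimensional extension of the Korteweg-de Vries (KdV) equation goes back to~\cite{ZK} and models ion-acoustic waves in a magnetized plasma. For its Cauchy problem we refer to~\cite{F,Ki}.

\medskip
Our question is how fast the difference of two distinct solutions can decay at two times. For KdV, Escauriaza, Kenig, Ponce and Vega~\cite{EKPV07} identified the critical weight as $e^{ax_+^{3/2}}$, where $x_+:=\max\{x,0\}$. For~\eqref{ZK}, Bustamante, Isaza and Mej\'ia~\cite{BIM13} obtained uniqueness with the radial weight $e^{a(x^2+y^2)^{3/4}}$. Cossetti, Fanelli and Linares then removed the decay in $y$.

\begin{theorem}[{\cite[Theorem 1.2]{CFL}}]\label{thm:CFL}
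There is a universal constant $a_0$ with the following property. Let $\varepsilon>0$ and let
\[
u_1,u_2\in C\big([0,1];H^4(\R^2)\cap L^2((1+\abs{x})^{2(\frac43+\varepsilon)}dx\,dy)\big)\cap C^1\big([0,1];L^2(\R^2)\big)
\]
solve~\eqref{ZK}. If $u_1-u_2$ belongs to $L^2(e^{a\abs{x}^{3/2}}dx\,dy)$ at $t=0$ and at $t=1$ for some $a>a_0$, then $u_1\equiv u_2$.
\end{theorem}

\begin{remark}
We know of two proofs: the original one, which first symmetrizes the equation, and a later one by Cossetti~\cite{C}, which does not. Both follow~\cite{EKPV07} in comparing two bounds for $u_1-u_2$ far from the origin. The lower bound comes from a Carleman estimate with a quadratic weight and several cut-offs. The upper bound comes from $L^1_xL^2_{yt}\to L^\infty_xL^2_{yt}$ estimates for the inverse of the conjugated operator. It needs the coefficients to be small at infinity in mixed norms, which is the reason for the polynomial weight in Theorem~\ref{thm:CFL}.
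\end{remark}

The proof given here needs neither of these bounds. Its tools are integration by parts and the Cauchy-Schwarz and Gronwall inequalities. It yields the following statement, which contains Theorem~\ref{thm:CFL} with $a_0=4/\sqrt3$. We write
\[
X:=C\big([0,1];H^4(\R^2)\big)\cap C^1\big([0,1];L^2(\R^2)\big).
\]

\begin{theorem}\label{thm:main}
Let $u_1,u_2\in X$ solve~\eqref{ZK}. If for some $a>4/\sqrt3$
\[
u_1(0)-u_2(0),\ u_1(1)-u_2(1)\in L^2\big(e^{ax_+^{3/2}}dx\,dy\big),
\]
then $u_1\equiv u_2$.
\end{theorem}

As usual, the difference of two solutions solves a linear equation
\begin{equation}\label{lin}
\partial_tv+\partial_x\Delta v+b(x,y,t)\,\partial_xv+c(x,y,t)\,v=0.
\end{equation}
All functions below are real valued. Our standing assumption on the coefficients is that $b,\partial_xb,c\in C([0,1];L^\infty(\R^2))$, and we fix $M\geq1$ such that
\begin{equation}\label{M}
\norm{b(t)}_{L^\infty}+\norm{\partial_xb(t)}_{L^\infty}+\norm{c(t)}_{L^\infty}\leq M,\qquad t\in[0,1].
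\end{equation}
Theorem~\ref{thm:main} is then a special case of a linear result.

\begin{theorem}\label{thm:linear}
Let $v\in X$ solve~\eqref{lin}. If $v(0),v(1)\in L^2(e^{ax_+^{3/2}}dx\,dy)$ for some $a>4/\sqrt3$, then $v\equiv0$.
\end{theorem}

The idea is to let the slope of the weight $e^{sx}$ increase with time. Along a suitable curve $t=T(s)$, $\lambda\leq s\leq2\lambda$, the function $s\mapsto\log\norm{e^{sx}v(T(s))}_{L^2}$ has second derivative at least of order $\lambda$, up to a harmless error. Its value at the midpoint therefore lies below the mean of its endpoint values by a multiple of $\lambda^3$. The hypothesis bounds the endpoint values by a multiple of $\lambda^3/a^2$. For large $a$ the gain prevails, and $v$ vanishes at the intermediate time.

\medskip
Logarithmic convexity is a classical method; see Agmon and Nirenberg~\cite{AN}. The computation~\eqref{freq} below is that of Escauriaza, Kenig, Ponce and Vega~\cite[Lemma 2]{EKPV08}. The plan of deducing uniqueness from convexity with a time-dependent weight and a large parameter also comes from that paper, which treats Schr\"odinger equations with Gaussian weights. Linear weights of fixed slope appear in the upper bounds of~\cite{EKPV07,BIM13,CFL} and, together with logarithmic convexity, in~\cite{HHZ}. Their persistence in time is proved by Kato's argument~\cite{K}, as in~\cite{BIM11,CFL}. What we believe to be new is the choice of the curve $T$ and the resulting inequality~\eqref{three}. We prove everything that we use, apart from the Sobolev embedding.

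\medskip
Section~\ref{sec:linear} contains the convexity inequality and the proof of Theorem~\ref{thm:linear}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. The persistence lemma that justifies the computations is proved in Appendix~\ref{app}.

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

We denote by $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ the norm and the scalar product of $L^2(\R^2)$.

\subsection{Upper bound}
The whole proof rests on the next estimate.

\begin{theorem}\label{thm:three}
Let $v\in X$ solve~\eqref{lin}, and assume that $e^{sx}v(0)\in L^2(\R^2)$ for all $s>0$. Set $t_*:=20/27$. Then for every $\lambda\geq M^2$
\begin{equation}\label{three}
\norm{e^{\frac32\lambda x}v(t_*)}^2\leq e^{-\lambda^3+M^2\lambda^2+3M\lambda}\,\norm{e^{\lambda x}v(0)}\,\norm{e^{2\lambda x}v(1)}.
\end{equation}
\end{theorem}

We need two qualitative facts, which are proved in Appendix~\ref{app}.

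\begin{lemma}\label{lem:pers}
Let $v\in X$ solve~\eqref{lin}.
\begin{enumerate}[(i)]
\item If $v(t_0)=0$ for some $t_0\in[0,1]$, then $v\equiv0$.
\item If $e^{sx}v(0)\in L^2(\R^2)$ for all $s>0$, then the maps $(s,t)\mapsto x^ke^{sx}v(t)$, $k=0,1$, defined on $(0,\infty)\times[0,1]$, are continuous with values in $H^3(\R^2)$ and of class $C^1$ with values in $L^2(\R^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemma~\ref{lem:pers}(i) we may assume that $v(t)\neq0$ for every $t$. For $s\in[\lambda,2\lambda]$ define
\[
T(s):=\frac43\Big(1-\frac{\lambda^2}{s^2}\Big),\qquad \tau(s):=T'(s)=\frac{8\lambda^2}{3s^3},\qquad w(s):=e^{sx}v(T(s)).
\]
Then $T(\lambda)=0$, $T(\frac32\lambda)=t_*$ and $T(2\lambda)=1$. By Lemma~\ref{lem:pers}(ii), both $w$ and $xw$ belong to $C([\lambda,2\lambda];H^3)\cap C^1([\lambda,2\lambda];L^2)$. In this proof a prime denotes $d/ds$.

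\medskip
\noindent\emph{Step 1. The equation for $w$.}
Let $L:=-3\partial_x^2-\partial_y^2$. We have
\begin{equation}\label{conj}
e^{sx}\partial_x\Delta e^{-sx}=(\partial_x-s)^3+(\partial_x-s)\partial_y^2=\partial_x\Delta+3s^2\partial_x+sL-s^3.
\end{equation}
Hence~\eqref{lin} becomes $w'=Sw+Aw+F$, where
\[
S:=x+\tau s^3-\tau sL,\qquad A:=-\tau(\partial_x\Delta+3s^2\partial_x),\qquad F:=-\tau\big(b\,(\partial_xw-sw)+cw\big),
\]
and $b,c$ are evaluated at time $T(s)$. The operator $S$ is symmetric and $A$ is skew-symmetric. Put
\[
H:=\norm{w}^2>0,\qquad E:=\ip{(3s^2+L)w}{w}=3s^2\norm{w}^2+3\norm{\partial_xw}^2+\norm{\partial_yw}^2.
\]
We use~\eqref{M} together with $s\geq1$ and $\tau\lambda\leq\tau s\leq\frac83$ to bound $F$ in two ways:
\begin{align}
\tfrac12\norm{F}^2&\leq\tfrac12\tau^2M^2\big(\norm{\partial_xw}+s\norm{w}\big)^2\leq\tfrac13\tau^2M^2E\leq\frac{M^2}{\lambda}\,\tau E,\label{F1}\\
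\abs{\ip{F}{w}}&=\tau\,\Big\lvert\int_{\R^2}\big(\tfrac12\partial_xb+sb-c\big)w^2\Big\rvert\leq 3MH.\label{F2}
\end{align}

\medskip
\noindent\emph{Step 2. A positive commutator.}
Since $\tau s^3$ is constant and $(\tau s)'=-2\tau$, we have $S'=2\tau L$. The function $\ip{Sw}{w}$ is of class $C^1$, and
\[
\ip{Sw}{w}'=2\tau\ip{Lw}{w}+2\ip{Sw}{w'}.
\]
(To differentiate $\ip{Lw}{w}$, use $\ip{Lf}{f}-\ip{Lg}{g}=\ip{L(f+g)}{f-g}$ in the difference quotient.) The operators $L$ and $A$ have constant coefficients, with real and purely imaginary symbols respectively, so $\ip{Lw}{Aw}=\ip{w}{Aw}=0$. Moreover $xA-Ax=\tau(3s^2-L)$. Therefore
\[
2\ip{Sw}{Aw}=2\ip{xw}{Aw}=\ip{(xA-Ax)w}{w}=\tau\ip{(3s^2-L)w}{w}.
\]
Inserting $w'=Sw+Aw+F$, we arrive at
\begin{equation}\label{comm}
\ip{Sw}{w}'=\tau E+2\ip{Sw}{Sw+F},\qquad H'=2\ip{w}{Sw+F}.
\end{equation}

\medskip
\noindent\emph{Step 3. Convexity.}
Let $N:=\ip{Sw}{w}/H$, so that $Sw-Nw$ is orthogonal to $w$. By~\eqref{comm},
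\begin{equation}\label{freq}
\begin{split}
HN'&=\ip{Sw}{w}'-NH'=\tau E+2\ip{Sw-Nw}{Sw+F}\\
&=\tau E+2\norm{Sw-Nw}^2+2\ip{Sw-Nw}{F}\geq\tau E-\tfrac12\norm{F}^2.
\end{split}
\end{equation}
Now $\tau E\geq3\tau s^2H=8\lambda^2H/s\geq4\lambda H$. Since $\lambda\geq M^2$, \eqref{F1} and~\eqref{freq} give
\[
N'\geq4(\lambda-M^2).
\]
Let $h:=\log\norm{w}$. By~\eqref{comm} and~\eqref{F2} we have $\abs{h'-N}\leq3M$. Consequently
\[
h'(s+\tfrac\lambda2)-h'(s)\geq2\lambda(\lambda-M^2)-6M,\qquad s\in[\lambda,\tfrac32\lambda].
\]
Integration over this interval yields
\[
h(2\lambda)-2h(\tfrac32\lambda)+h(\lambda)\geq\lambda^3-M^2\lambda^2-3M\lambda,
\]
which is~\eqref{three}.
\end{proof}

\begin{remark}
The choice of $T$ is explained by the formula
\[
S'+SA-AS=(s\tau'+6\tau)s^2-(s\tau'+2\tau)L,
\]
valid for any curve. Both terms are positive when $\tau$ is a positive multiple of $s^{-k}$ with $2<k<6$, and we took $k=3$. The first term produces the factor $e^{-\lambda^3}$, and the second absorbs $b\,\partial_xw$. This is why the coefficients need not decay.
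\end{remark}

\subsection{Conclusion of the proof}
Let $v$ and $a$ be as in Theorem~\ref{thm:linear}. For $s>0$ the function $sx-\frac a2x_+^{3/2}$ attains its maximum $16s^3/(27a^2)$ at $x=16s^2/(9a^2)$. Hence there is a constant $K$, independent of $s$, such that
\[
\norm{e^{sx}v(0)},\ \norm{e^{sx}v(1)}\leq K\exp\Big(\frac{16s^3}{27a^2}\Big),\qquad s>0.
\]
In particular Theorem~\ref{thm:three} applies. For $R>0$ and $\lambda\geq M^2$ it gives
\[
\int_{\{x>-R\}}v(t_*)^2\leq e^{3R\lambda}\norm{e^{\frac32\lambda x}v(t_*)}^2\leq K^2\exp\Big(-\Big(1-\frac{16}{3a^2}\Big)\lambda^3+M^2\lambda^2+3(M+R)\lambda\Big).
\]
Since $a^2>16/3$, the right-hand side tends to zero as $\lambda\to\infty$. As $R$ is arbitrary, $v(t_*)=0$, and Lemma~\ref{lem:pers}(i) shows that $v\equiv0$. \qed

\begin{remark}
We do not claim that $4/\sqrt3$ is the best constant in Theorem~\ref{thm:linear}, but it exceeds the best one by a factor of at most three. Take $b=c=0$ and a nonzero $v(0)\in C_0^\infty(\{x<0\})$. By~\eqref{conj} and $L\geq0$ we have $\norm{e^{sx}v(1)}\leq e^{s^3}\norm{v(0)}$. The choice $s=\sqrt{R/3}$ gives
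\[
\int_{\{x>R\}}v(1)^2\leq\exp\Big(-\frac{4}{3\sqrt3}R^{3/2}\Big)\norm{v(0)}^2,\qquad R>0.
\]
So $v(0),v(1)\in L^2(e^{ax_+^{3/2}}dx\,dy)$ for every $a<4/(3\sqrt3)$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The difference $v:=u_1-u_2\in X$ solves~\eqref{lin} with $b=u_1$ and $c=\partial_xu_2$. Since $H^4(\R^2)\subset W^{1,\infty}(\R^2)$, the functions $b,\partial_xb,c$ belong to $C([0,1];L^\infty(\R^2))$. Theorem~\ref{thm:linear} gives $v\equiv0$. Theorem~\ref{thm:CFL} follows as well, because $x_+\leq\abs{x}$. \qed

\begin{remark}
Nothing changes in the proof of Theorem~\ref{thm:linear} if $y\in\R^{d-1}$ and $\partial_y^2$ is replaced by $\Delta_y$. Theorem~\ref{thm:main} therefore holds for $\partial_tu+\partial_x\Delta u+u\partial_xu=0$ in $\R^d$, with the same constant, whenever $H^4(\R^d)\subset W^{1,\infty}(\R^d)$, that is, for $1\leq d\leq5$. The case $d=1$ is the KdV equation. For $d=3$ this removes the transversal decay assumed in~\cite{BJM}, a problem raised in~\cite{C}.
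\end{remark}

\appendix
\section{Persistence properties}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:pers}]
Let $p=p(x)$ be smooth and bounded, with bounded derivatives. Multiplying~\eqref{lin} by $2pv$ and integrating by parts, we obtain Kato's identity
\begin{equation}\label{kato}
\frac{d}{dt}\int_{\R^2}pv^2=-\int_{\R^2}p'\big(3(\partial_xv)^2+(\partial_yv)^2\big)+\int_{\R^2}\big(p'''+p'b+p\,\partial_xb-2pc\big)v^2.
\end{equation}

(i) For $p=1$ this gives $\abs{\frac{d}{dt}\norm{v}^2}\leq2M\norm{v}^2$. Apply Gronwall's inequality forward and backward from $t_0$.

\medskip
(ii) For $s,\delta>0$ take $p=e^{2sx}/(1+\delta e^{2sx})$, which increases to $e^{2sx}$ as $\delta\downarrow0$. With $q:=\delta p\in(0,1)$ we have
\[
p'=2sp(1-q),\qquad p'''=8s^3p(1-q)(1-6q+6q^2),
\]
so that $0\leq p'\leq2sp$ and $\abs{p'''}\leq8s^3p$. By~\eqref{kato}, $\frac{d}{dt}\int pv^2\leq C\int pv^2$ with $C=C(s,M)$ independent of $\delta$. Gronwall's inequality and monotone convergence show that
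\begin{equation}\label{bdd}
\sup_{t\in[0,1]}\norm{e^{sx}g(t)}<\infty\qquad\text{for all }s>0
\end{equation}
holds for $g=v$. Next, for $f\in H^2(\R^2)$ and the same $p$,
\[
\int_{\R^2}p\abs{\nabla f}^2=-\int_{\R^2}f\,(p\Delta f+p'\partial_xf)\leq\norm{e^{2sx}f}\big(\norm{\Delta f}+2s\norm{\partial_xf}\big).
\]
We let $\delta\downarrow0$ and apply this in turn to $v(t)$, to its first derivatives and to its second derivatives, all of which are bounded in $H^2$. It follows that~\eqref{bdd} holds for every spatial derivative $g=\partial^\alpha v$ with $\abs{\alpha}\leq3$. By~\eqref{lin} it also holds for $g=\partial_tv$.

Each of these functions $g$ belongs to $C([0,1];L^2)$, and
\[
\norm{e^{sx}(g(t_1)-g(t_2))}^2\leq\norm{e^{2sx}(g(t_1)-g(t_2))}\,\norm{g(t_1)-g(t_2)}.
\]
Thus $e^{sx}g\in C([0,1];L^2)$ for all $s>0$. The case $g=\partial_tv$ shows that $e^{sx}v\in C^1([0,1];L^2)$.

Finally, fix $0<s_0<s_1$ and set $\rho:=e^{s_0x}+e^{s_1x}$. We have shown that $\rho\,\partial^\alpha v\in C([0,1];L^2)$ for $\abs{\alpha}\leq3$ and that $\rho v\in C^1([0,1];L^2)$. For $k=0,1$ the map $s\mapsto x^ke^{sx}/\rho$ is smooth from $(s_0,s_1)$ to $L^\infty(\R)$. The assertion now follows from the Leibniz rule.
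\end{proof}

\end{document}
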